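# Geodesics of the $L^p$-Fisher–Rao metric on probability densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Le Brigant, Lu and Maor determined the geodesics of the $L^p$-Fisher–Rao metric on the space of all densities. On probability densities they derived the geodesic equation and conjectured that it has no classical solutions. For every $1<p<\infty$ we prove that this equation is well posed for bounded data, that every solution minimizes length until it blows up, and that any two probability densities are joined by exactly one shortest path. We find the diameter, the blow-up rate and the exact order of differentiability. If $p\in\{2,\frac43,\frac65,\frac87,\dots\}$, any two smooth positive probability densities are joined by a smooth geodesic. For every other $p$, the space of smooth positive probability densities contains no nonconstant geodesic. This decides the conjecture for every $p$.

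## 1. Introduction

Let $M$ be a closed connected manifold of positive dimension with a smooth positive probability density $\lambda$. Identify $\operatorname{Prob}(M)$ with the smooth functions $\rho>0$ satisfying $\int\rho\,d\lambda=1$. Throughout,
$$1<p<\infty,\qquad q=\frac p{p-1},\qquad \phi(s)=\operatorname{sgn}(s)|s|^{q-1}.$$
A subscript $t$ denotes the value at time $t$, and a dot denotes the time derivative. The $L^p$-Fisher–Rao metric is
$$F_p(\rho,\dot\rho)=\Big(\int|v|^p\rho\,d\lambda\Big)^{1/p},\qquad v=\dot\rho/\rho .$$
With $w=\phi^{-1}(v)=\operatorname{sgn}(v)|v|^{p-1}$, its Euler–Lagrange equation on $\operatorname{Prob}(M)$ is
$$\dot w+\tfrac1q|w|^q=-\Lambda(t),\tag{1}$$
where the multiplier $\Lambda$ enforces $\int\rho\,d\lambda=1$. This is the equation of [1, Theorem 4.4], in the form in which it is derived there.

### Previous results

For $p=2$ the space is part of a round sphere. Its geodesics are great circles [6, 8] and its diameter is $\pi$ [7].

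For general $p$, Bauer, Le Brigant, Lu and Maor [1] proved that on the space of *all* positive densities, the $F_p$-geodesics are straight lines in the variable $\rho^{1/p}$. They coincide with the geodesics of the Amari–Čencov $\alpha$-connection, $\alpha=1-2/p$. This gives well-posedness, unique shortest paths and blow-up times on that space [1, Theorem 3.7, Corollary 3.13].

On $\operatorname{Prob}(M)$ the two geodesic equations differ if $p\ne2$. The $\alpha$-geodesics were found in [1], and Bauer, Le Brigant and Maor [2] proved unique geodesic convexity for all $\alpha$-connections. Equation (1) is degenerate or singular at the zeros of $v$, which always exist. It is conjectured in [1, Remark 4.5] to have no classical solutions.

Three other works concern this metric.

- Darvas [5] studied it as the $L^p$-Calabi metric. He identified the metric completion and showed that the diameter is finite. He remarked without proof that smooth geodesics do not exist for general exponents, and left weak geodesics aside [5, Remark 1.3].
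- Bauer, Lu and Maor [3] identified the case $M=S^1$ with the periodic $r$-Hunter–Saxton equation, $r=p$, and discussed a low-regularity setting for it.
- Lu [9, §2.2] gave a formula for $\Lambda$, stressing that it is only formal.

I know of no general existence or uniqueness theorem for these geodesics when $p\neq2$, for either the initial or the boundary value problem.

### Setting

Theorems A and B hold on any probability space $(X,\lambda)$. Integrals over $X$ are taken with respect to $\lambda$, and infima over $X$ are essential infima. Let $\mathcal P$ be the set of all probability densities in $L^1$, and let $\mathcal P_b=\{\rho\in\mathcal P:\log\rho\in L^\infty\}$.

A *path* is a map $\rho:[0,1]\to\mathcal P$ such that $f=\rho^{1/p}$ is absolutely continuous in $L^p$. Its speed is $p\|\dot f\|_p=F_p(\rho,\dot\rho)$, where $v=0$ on $\{\rho=0\}$. Let $d$ be the infimum of lengths, and put $E(\rho)=\int_0^1F_p^p\,dt$.

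A *shortest path* is a curve with $d(\rho_s,\rho_t)=|s-t|\,d(\rho_0,\rho_1)$. It is a path, since $p\|f_s-f_t\|_p\le d(\rho_s,\rho_t)$. By Hölder's inequality and reparametrization, $d^p=\inf E$, and the shortest paths are exactly the minimizers of $E$.

A *geodesic* on an interval $I$ is a curve $\rho\in C^1(I;L^\infty)$ in $\mathcal P_b$ satisfying the integrated form of (1): for some $c:I\to\mathbb R$, necessarily continuous,
$$w_t-w_s+\frac1q\int_s^t|w_r|^q\,dr=c(s)-c(t)\qquad(s,t\in I).\tag{2}$$
Finally, put
$$\kappa(s)=\big(s^{1-p}+(1-s)^{1-p}\big)^{1/p},\qquad D_p=\int_0^1\kappa(s)\,ds<\infty .$$

### New results

**Theorem A (initial value problem).** Let $\rho_0\in\mathcal P_b$ and $0\ne v_0\in L^\infty$, with $\int v_0\rho_0=0$.

1. There is a unique maximal geodesic with these initial data, defined on an interval $(T_-,T_+)$. On compact time intervals it depends continuously, in $C^1(L^\infty)$, on $(\rho_0,v_0)\in L^\infty\times L^\infty$.
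2. It has constant speed $F$. On every compact subinterval it is, after rescaling time, the unique shortest path between its endpoints.
3. We have $T_+<p/|\inf v_0|$ and $T_+-T_-\le D_p/F$. As $t\uparrow T_+$,
$$(T_+-t)\inf v_t\to-p,$$
and $\rho_t$ converges in $L^\infty$ to a density that vanishes exactly on $\{v_0=\inf v_0\}$.

**Theorem B (boundary value problem).** Let $\rho_0,\rho_1\in\mathcal P$.

1. There is exactly one shortest path from $\rho_0$ to $\rho_1$.
2. If $\rho_0,\rho_1\in\mathcal P_b$, this path is a geodesic, $\rho_t^{1/p}$ is concave in $t$, and
$$\log(\rho_t/\rho_0)=G_t\big(\log(\rho_1/\rho_0)\big)$$
for nondecreasing $1$-Lipschitz functions $G_t:\mathbb R\to\mathbb R$.
3. We have
$$\|\rho_1-\rho_0\|_1\le d(\rho_0,\rho_1)\le D_p\big(\tfrac12\|\rho_1-\rho_0\|_1\big)^{1/p}.$$
Moreover, $d(\rho_0,\rho_1)=D_p$ exactly when $\rho_0\rho_1=0$.

**Theorem C (regularity).** Let $X=M$.

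1. On $\operatorname{Prob}(M)$, $d$ equals the distance defined by smooth paths, and the diameter is $D_p$. The geodesic between two points of $\operatorname{Prob}(M)$ consists of positive Lipschitz densities.
2. Suppose $q$ is an even integer. Then the geodesic between any two points of $\operatorname{Prob}(M)$ is smooth on $[0,1]\times M$. A geodesic starting in $\operatorname{Prob}(M)$ is smooth if and only if $w_0$ is smooth.
3. Suppose $q$ is not an even integer, and let $k\ge1$ be an integer.
   - (a) If $k<q-1$, the geodesic between positive $C^k$ probability densities lies in $C^1([0,1];C^k(M))$.
   - (b) If $k\ge q-1$, every nonconstant geodesic has $v_t\notin C^k(M)$ for almost every $t$.
   - (c) For every nonconstant geodesic, the set $\{t:\rho_t\in C^\infty(M)\}$ is meagre.
4. If $p\le2$, every geodesic lies in $C^2(I;L^\infty)$. If $p>2$, no nonconstant geodesic in $C^1(I;C(M))$ is twice differentiable in $t$ at every point of $I\times M$.

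Thus, in the smooth category of [1], the conjecture is true when $q$ is not an even integer, and false for $p=\frac43,\frac65,\dots$. If "classical" refers only to differentiability in time, it is true exactly when $p>2$. Theorems B and C also show that the constant $D_p$ in Theorem A is sharp.

We also strengthen the result of [1] that the two geodesic equations differ.

**Corollary D.** If $p\ne2$, then for every $\alpha\in\mathbb R$, no nonconstant arc of an $\alpha$-geodesic in $\operatorname{Prob}(M)$ minimizes $F_p$-length.

We do not obtain a closed formula for the geodesics. The main idea is that the zero set of $v_t$ is a level set $\{w_0=z(t)\}$, where $z$ is strictly increasing. With $z$ as the independent variable, (1) becomes an ODE with an integrable Lipschitz constant. The minimality argument is convex duality of the kind used by Benamou and Brenier [4].

## 2. Reduction to an interval

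Outside one null set, a continuous curve in $L^\infty$ has a version that is continuous in the supremum norm. We use such versions to argue pointwise.

Let $\rho$ be a geodesic on $I\ni0$, normalized by $c(0)=0$. For almost every $x$, the function $y=w(\cdot,x)+c$ solves
$$\dot y=-\tfrac1q|y-c(t)|^q .\tag{3}$$
The right side is $C^1$ in $y$. If $w_0=0$, uniqueness for (3) makes $w_t$ constant in $x$. Then $\int\phi(w_t)\rho_t=0$ forces $w_t=0$, so the geodesic is constant.

Assume now that $w_0\ne0$. Let $\nu$ be the law of $w_0$ under $\rho_0\lambda$, and let $J=[a_-,a_+]$ be the convex hull of its support. Since $\int\phi\,d\nu=0$, we have $a_-<0<a_+$.

**Lemma 1.** There is a continuous function $W$ on $I\times J$ such that, with $h(t,a)=\int_0^t\phi(W(s,a))\,ds$,
$$W(t,a)=a-\frac1q\int_0^t|W(s,a)|^q\,ds-c(t),\tag{4}$$
$$w_t=W(t,w_0),\qquad\rho_t=\rho_0\,e^{h(t,w_0)},\qquad\partial_aW=e^{-h}.\tag{5}$$
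The function $W(t,\cdot)$ has a unique zero $z(t)\in(a_-,a_+)$. The function $z$ is continuous, and $z(0)=0$.

*Proof.* Let $W(\cdot,a)+c$ solve (3) with initial value $a$. For $a\in(a_-,a_+)$, this solution lies between two solutions of the form $w(\cdot,x)+c$. So it exists on $I$, with $|W(t,a)|\le\|w_t\|_\infty$. Passing to the limit gives the same for $a=a_\pm$.

Uniqueness for (3) gives $w_t=W(t,w_0)$, and $\partial_t\log\rho=\phi(w)$ gives the formula for $\rho_t$. The variational equation $\partial_t\partial_aW=-\phi(W)\partial_aW$ gives $\partial_aW=e^{-h}$.

Conservation of mass says that $\int\phi(W)e^h\,d\nu=0$. Since $W(t,\cdot)$ is strictly increasing and $a_\pm\in\operatorname{supp}\nu$, it follows that $W(t,a_-)<0<W(t,a_+)$. The claims about $z$ follow. ∎

For arbitrary $h\in C(J)$ and $\zeta\in J$, define
$$\mathcal W(h,\zeta)(a)=\int_\zeta^ae^{-h(b)}\,db,\qquad\Theta(h,\zeta)=\int\phi(\mathcal W)e^h\,d\nu,$$
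$$A(h,\zeta)=(q-1)e^{-h(\zeta)}\int|\mathcal W|^{q-2}e^h\,d\nu,\qquad B(h,\zeta)=\frac1q\int|\mathcal W|^{2q-2}e^h\,d\nu .$$
Here $|0|^{q-2}$ means $\infty$ if $q<2$ and $1$ if $q=2$. Since $\nu$ is not a point mass, $A\in(0,\infty]$, and $B$ is positive and continuous. Along a geodesic,
$$W(t,\cdot)=\mathcal W(h(t),z(t)),\qquad\Theta(h(t),z(t))=0.$$

We need three facts.

**(i) Dependence on $h$.** We can write
$$\mathcal W(h,\zeta)(a)=(a-\zeta)\int_0^1e^{-h(\zeta+\theta(a-\zeta))}\,d\theta.\tag{6}$$
Hence changing $h$ by at most $\delta$ in the supremum norm multiplies each of $\phi(\mathcal W)(a)$, $A$ and $B$ by a factor in $[e^{-C\delta},e^{C\delta}]$, where $C=C(q)$.

**(ii) The $\zeta$-derivative of $\Theta$.** The function $\phi$ is locally absolutely continuous, and $\partial_\zeta\mathcal W=-e^{-h(\zeta)}<0$. Tonelli's theorem therefore gives
$$\Theta(h,\zeta')-\Theta(h,\zeta)=-\int_\zeta^{\zeta'}A(h,s)\,ds.\tag{7}$$
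In particular $\Theta(h,\cdot)$ is strictly decreasing, and $K:=A(0,\cdot)$ belongs to $L^1(J)$.

**(iii) The $h$-derivative of $\Theta$.** By (6), $\Theta$ is differentiable in $h$, and $\partial_h\Theta(h,\zeta)\eta$ is jointly continuous in $(h,\zeta,\eta)$. Explicitly,
$$\partial_h\Theta(h,\zeta)\eta=\int\phi(\mathcal W)\big(\eta-(q-1)\bar\eta\big)e^h\,d\nu,$$
where $\bar\eta(a)$ is the average of $\eta$ between $\zeta$ and $a$ with weight $e^{-h}$. For $\eta=\phi(\mathcal W)$ we have $\int_\zeta^a\eta e^{-h}=|\mathcal W(a)|^q/q$, so $\bar\eta=\eta/q$. Therefore
$$\partial_h\Theta(h,\zeta)\,\phi(\mathcal W(h,\zeta))=B(h,\zeta).\tag{8}$$

**Lemma 2.** Let $h\in C^1(I;C(J))$. Let $z:I\to J$ be continuous and strictly increasing, with inverse $\tau$. Suppose that $h(0)=0$, $z(0)=0$ and $\dot h=\phi(\mathcal W(h,z))$. Then
$$\Theta(h(t),z(t))=\int_0^tB(h(s),z(s))\,ds-\int_0^{z(t)}A(h(\tau(\zeta)),\zeta)\,d\zeta .$$

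*Proof.* We have $\Theta(0,0)=\int\phi\,d\nu=0$. Partition the interval between $0$ and $t$. By (7), the increment of $\Theta(h,z)$ over a cell $[t_i,t_{i+1}]$ is
$$\int_{t_i}^{t_{i+1}}\partial_h\Theta(h(s),z(t_i))\dot h(s)\,ds-\int_{z(t_i)}^{z(t_{i+1})}A(h(t_{i+1}),\zeta)\,d\zeta .$$
Sum over the cells and let the mesh tend to zero. The first sum converges by joint continuity and (8). The second converges by (i), since $K\in L^1$. ∎

## 3. Local existence and uniqueness

**Proposition 3.** For data as in Theorem A, a geodesic exists near $t=0$. Any two geodesics with these data agree on their common interval. Along a nonconstant geodesic, $z$ is strictly increasing and $\tau=z^{-1}$ is locally absolutely continuous.

*Proof.* First consider a given geodesic. By (8), the function $s\mapsto\Theta(h(s),z(t))$ vanishes at $s=t$ and has derivative $B>0$ there. Since $\Theta$ decreases in $\zeta$, we get $z(s)>z(t)$ for $s>t$ close to $t$. As $z$ is continuous, it is strictly increasing.

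Lemma 2 now gives the identity of measures $B\,d\tau=A\,d\zeta$. So $\tau$ is locally absolutely continuous. Together with $H=h\circ\tau$, it satisfies
$$H(\zeta)=\int_0^\zeta V(H(s),s)\,ds,\qquad\tau(\zeta)=\int_0^\zeta\frac AB(H(s),s)\,ds,\qquad V:=\frac AB\,\phi(\mathcal W).\tag{9}$$

The field $V$ depends only on $\nu$. Since $B(0,\cdot)$ is bounded below, (i) gives, for $\|h\|_\infty,\|\tilde h\|_\infty\le1$ and almost every $\zeta$,
$$\|V(h,\zeta)\|_\infty\le C'K(\zeta),\qquad\|V(h,\zeta)-V(\tilde h,\zeta)\|_\infty\le C'K(\zeta)\|h-\tilde h\|_\infty .$$
Choose $[-\varepsilon,\varepsilon]\subset(a_-,a_+)$ with $C'\int_{-\varepsilon}^\varepsilon K<1$. The first equation in (9) is then a fixed point equation for a contraction of the closed unit ball of $C([-\varepsilon,\varepsilon];C(J))$. The same holds on any subinterval containing $0$. This determines $H$ and $\tau$ near $0$, and hence the geodesic. Applying this local uniqueness at every time gives uniqueness on the common interval.

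For existence, let $H$ be the fixed point and define $\tau$ by (9). This function is continuous and strictly increasing. Put
$$z=\tau^{-1},\qquad h=H\circ z,\qquad W=\mathcal W(h,z).$$
Changing variables in (9) gives $h(t)=\int_0^t\phi(W(s))\,ds$. Lemma 2 then gives $\Theta(h(t),z(t))=0$. Thus $\rho_t=\rho_0e^{h(t,w_0)}$ has mass one, with $w_t=W(t,w_0)$ and $W(0,a)=a$. Finally,
$$\partial_t\big(W(t,a)-W(t,b)\big)=-\int_b^a\phi(W)\,\partial_aW=-\tfrac1q\big(|W(t,a)|^q-|W(t,b)|^q\big).$$
So $W(t,a)-a+\frac1q\int_0^t|W(s,a)|^q\,ds$ is independent of $a$. This is (2). ∎

The next lemma justifies the formal expression for the multiplier in [9], for almost every time.

**Lemma 4.** Along a nonconstant geodesic, $c$ is locally Lipschitz, and for almost every $t$,
$$0<\dot c(t)=\frac{\int|w_t|^{2q-2}\rho_t}{q(q-1)\int|w_t|^{q-2}\rho_t}\le\frac{\|w_t\|_\infty^q}{q(q-1)}.\tag{10}$$
The function $Y=e^{h/p}$ satisfies
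$$p\,\dot Y(t,a)=\phi\Big(a-\int_0^tY(s,a)^{p-1}\dot c(s)\,ds\Big).\tag{11}$$
In particular, $Y$ and $\rho^{1/p}$ are strictly concave in $t$.

*Proof.* By (5), $e^{-h(t,z(t))}B/A$ equals the quotient of integrals in (10), and that quotient obeys the stated upper bound. So $\tau'=A/B$ is locally bounded below, and $z$ is locally Lipschitz. Since $\tau$ maps null sets to null sets, $\dot z=B/A>0$ for almost every $t$.

It follows that $W(t,a)=\int_{z(t)}^ae^{-h(t,b)}\,db$ is locally Lipschitz in $t$, with
$$\dot W=-\tfrac1q|W|^q-e^{-h(t,z(t))}\dot z .$$
Comparison with (4) proves (10). For (11), note that $p\dot Y=\phi(WY^{p-1})$ and $\partial_t(WY^{p-1})=-\dot c\,Y^{p-1}$. ∎

## 4. Minimality and the distance

**Lemma 5.** Let $w\in C([0,1];L^\infty)$ satisfy (2). Suppose that $\rho_t=\rho_0\exp\int_0^t\phi(w_s)\,ds$ belongs to $\mathcal P$ for all $t$. Then $\rho$ is the unique shortest path between its endpoints.

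Here $\rho_0$ need not be bounded or positive.

*Proof.* The function $\Psi=w+c$ belongs to $C^1([0,1];L^\infty)$, and $\dot\Psi=-|w|^q/q$. Let $\sigma$ be a path with the same endpoints as $\rho$, and write $\dot\sigma=u\sigma$. Since $\int\dot\sigma=0$, Young's inequality gives
$$\frac d{dt}\int\Psi\sigma=\int\Big(wu-\frac1q|w|^q\Big)\sigma\le\frac1p\int|u|^p\sigma .$$
Therefore $E(\sigma)\ge p\int(\Psi_1\rho_1-\Psi_0\rho_0)$. Equality holds exactly when $\dot\sigma=\phi(w)\sigma$, that is, when $\sigma=\rho$. ∎

This proves Theorem A(2).

**Proof of Theorem B(3).** The lower bound follows from $\|\dot\rho\|_1\le F_p(\rho,\dot\rho)$. For the upper bound, let $\sigma_s=(1-s)\rho_0+s\rho_1$. Since $\sigma_s\ge s(\rho_1-\rho_0)_+$ and $\sigma_s\ge(1-s)(\rho_0-\rho_1)_+$,
$$\frac{|\rho_1-\rho_0|^p}{\sigma_s^{p-1}}\le s^{1-p}(\rho_1-\rho_0)_++(1-s)^{1-p}(\rho_0-\rho_1)_+ .$$
So $\sigma$ has speed at most $\kappa(s)(\frac12\|\rho_1-\rho_0\|_1)^{1/p}$. This proves the upper bound. It also shows that $d<D_p$ unless $\rho_0\rho_1=0$.

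Suppose $\rho_0\rho_1=0$, and put $U=\{\rho_1>0\}$. Along any path from $\rho_0$ to $\rho_1$, the mass $s(t)=\int_U\rho_t$ goes from $0$ to $1$. Hölder's inequality on $U$ and on its complement gives $F_p\ge\kappa(s)|\dot s|$ whenever $0<s<1$. Hence $d\ge D_p$. ∎

In particular $(\mathcal P,d)$ is complete and has the $L^1$ topology, in agreement with [5].

## 5. Blow-up and continuous dependence

**Proof of Theorem A(3).** The bound $T_+-T_-\le D_p/F$ follows from minimality and $d\le D_p$. The function $Y(\cdot,a_-)$ is positive and strictly concave. Its initial value is $1$ and its initial slope is $\phi(a_-)/p=\inf v_0/p$. Hence $T:=T_+<p/|\inf v_0|$.

By concavity, $Y$ is bounded on $[0,T)\times J$. By (4) and $W(t,a_+)>0$, the increasing function $c$ is bounded by $a_+$. So (11) shows that $Y$ and $\dot Y$ extend continuously to $[0,T]\times J$. In particular,
$$\rho_t\to\rho_0\,Y(T,w_0)^p\quad\text{in }L^\infty .$$

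For $t\ge0$, $Y(t,\cdot)$ is nondecreasing. If $Y(T,a_-)>0$, the geodesic would extend to $T$, and then beyond $T$ by Proposition 3. Thus $Y(T,a_-)=0$. Since $\dot Y(T,a_-)<0$,
$$\inf v_t=p\,\frac{\dot Y(t,a_-)}{Y(t,a_-)}\sim-\frac p{T-t}.$$

Suppose $Y(T,a_1)=0$ for some $a_1>a_-$. Then $Y(t,a)\le C(T-t)$ on $[a_-,a_1]$, so
$$W(t,a_1)-W(t,a_-)=\int_{a_-}^{a_1}Y(t,a)^{-p}\,da\ge(a_1-a_-)\,C^{-p}(T-t)^{-p}.$$
But $W(t,a_1)\le a_1$, and $|W(t,a_-)|=|\inf v_t|^{p-1}=O((T-t)^{1-p})$. This is a contradiction. So $Y(T,\cdot)$ vanishes only at $a_-$. ∎

**Lemma 6.** Let $\rho^n$ be geodesics on $[0,T]$ with $|w^n|\le N$, and suppose $\rho^n_0\to\rho_0\in\mathcal P_b$ in $L^\infty$. Assume that either $w_0^n$ or $\log(\rho_T^n/\rho_0^n)$ converges in $L^\infty$. Then a subsequence converges in $C^1([0,T];L^\infty)$ to a geodesic.

*Proof.* By (10), we can pass to a subsequence along which $c_n$ converges uniformly. Put $\Delta=w^n-w^m$ and $\delta=c_n-c_m$. Pointwise in $x$, we have $\partial_t(\Delta+\delta)=-\beta\Delta$ for some $\beta$ with $|\beta|\le N^{q-1}$. Thus, uniformly in $t$ and $x$,
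$$\Delta_t=e^{-\int_0^t\beta}\,\Delta_0+O(\|\delta\|_\infty).\tag{12}$$

We claim that $w_0^n$ is Cauchy under the second assumption too. Fix $\varepsilon>0$ and take $n,m$ large. Wherever $|\Delta_0|\ge\varepsilon$, (12) shows that $\Delta_t$ has constant sign and $|\Delta_t|\ge\frac12\varepsilon e^{-TN^{q-1}}$. At such points,
$$\Big|\int_0^T\big(\phi(w^n)-\phi(w^m)\big)\,dt\Big|$$
is bounded below by a positive number independent of $n$ and $m$. But $\int_0^T\phi(w^n)\,dt=\log(\rho^n_T/\rho^n_0)$ is Cauchy in $L^\infty$. So these points form a null set for large $n,m$, which proves the claim.

In both cases (12) shows that $w^n$ converges uniformly. Now pass to the limit in (2) and in $\rho_t^n=\rho_0^n\exp\int_0^t\phi(w^n)$. ∎

**Proof of Theorem A(1).** Only continuous dependence remains. By time reversal, it suffices to consider $[0,T]$ with $T<T_+$.

Let admissible data $(\rho_0^n,v_0^n)$ converge to $(\rho_0,v_0)$, and put $N=1+\max_{[0,T]}\|w_t\|_\infty$. For large $n$, let $T_n\le T$ be the largest time such that $\rho^n$ exists and $|w^n|\le N$ on $[0,T_n]$. By A(3), either $T_n=T$ or $\|w^n_{T_n}\|_\infty=N$.

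Suppose the second case occurs along a subsequence with $T_n\to T_*$. By (10), the $w^n$ are uniformly Lipschitz in time on $[0,T_n]$, so $T_*>0$. By Lemma 6 and uniqueness, $w^n\to w$ on $[0,T']$ for every $T'<T_*$. The Lipschitz bound then gives $\limsup\|w^n_{T_n}\|_\infty\le N-1$, a contradiction.

So $T_n=T$ for large $n$. Lemma 6 and uniqueness now give convergence on $[0,T]$. ∎

## 6. The boundary value problem

### Proof of Theorem B(2)

Put $\ell=\log(\rho_1/\rho_0)$. We may assume $\ell\ne0$.

*Step 1: $\ell$ takes finitely many values.* Let $\ell=\ell_i$ on the cells $U_1,\dots,U_n$ of a partition, with $m_i=\int_{U_i}\rho_0>0$. Give $\mathbb R^n$ the norm $\|f\|^p=\sum m_i|f_i|^p$. Minimize $\int_0^1\|\dot f\|^p\,dt$ over $f\in W^{1,p}([0,1];\mathbb R^n)$ subject to
$$f_i(0)=1,\qquad f_i(1)=e^{\ell_i/p},\qquad f_i\ge0,\qquad\|f(t)\|\ge1 .$$
This class is nonempty and closed under uniform convergence. The direct method therefore gives a minimizer $f$.

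Each $f_i$ is concave. Otherwise it lies strictly below its chord on some interval, and replacing it there by the chord preserves the constraints and lowers the energy. In particular $f_i>0$.

On a component of $\{\|f\|>1\}$, $f$ is a critical point for unconstrained variations, so it is affine. At both ends of that component $\|f\|=1$, which contradicts convexity of the norm. Hence $\|f\|\equiv1$.

Thus $r_i=f_i^p$ minimizes $\int\sum m_i|\dot r_i|^pr_i^{1-p}\,dt$ among positive curves with the same endpoints and $\sum m_ir_i=1$. Put $w_i=\phi^{-1}(\dot r_i/r_i)\in L^q(0,1)$. For test functions $\eta_i$ with $\sum m_i\eta_i=0$, the first variation gives
$$\int_0^1\sum m_i\Big(w_i\dot\eta_i-\frac1q|w_i|^q\eta_i\Big)dt=0.$$
So the functions $w_i+\frac1q\int_0^t|w_i|^q$ differ from one another by constants. Equivalently, there are constants $b_i$ and a function $c$ such that, almost everywhere,
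$$w_i=\Psi_i-c,\qquad\Psi_i=b_i-\frac1q\int_0^t|w_i|^q .$$
The number $c(t)$ is the unique root of $\sum m_ir_i\phi(\Psi_i-c)=0$. Since $r_i$ and $\Psi_i$ are continuous, $c$ and $w_i$ have continuous versions. Hence $\rho_t=\rho_0\sum r_i(t)\mathbf 1_{U_i}$ is a geodesic.

*Step 2: an a priori bound.* Consider any nonconstant geodesic on $[0,1]$, and put $L=\|\log(\rho_1/\rho_0)\|_\infty$. The function $h(t,a)$ is nondecreasing in $a$. It increases in $t$ at $a_+$ and decreases in $t$ at $a_-$. Therefore
$$-L\le h(1,a_-)\le h(t,a)\le h(1,a_+)\le L.$$
Also,
$$\int_0^1\big(|\phi(W(t,a_+))|+|\phi(W(t,a_-))|\big)\,dt\le2L.$$
So at some time both $|W(t,a_\pm)|\le(2L)^{p-1}$. Since $e^{-L}\le\partial_aW\le e^L$, we get $|J|\le2e^L(2L)^{p-1}$. As $W(t,\cdot)$ has a zero, it follows that for all $t$,
$$\|w_t\|_\infty\le e^L|J|\le2e^{2L}(2L)^{p-1}.$$

*Step 3: general $\ell$.* Approximate $\ell$ uniformly by simple functions $\ell^n$ with $\int\rho_0e^{\ell^n}=1$. Steps 1 and 2 and Lemma 6 give a geodesic from $\rho_0$ to $\rho_1$. It is the unique shortest path by Lemma 5, and $\rho^{1/p}$ is concave by Lemma 4.

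The function $h(1,\cdot)$ is strictly increasing, and
$$w_0=h(1,\cdot)^{-1}(\ell).\tag{13}$$
Put $G_t=h(t,\cdot)\circ h(1,\cdot)^{-1}$, extended by constants to $\mathbb R$. Both $h(t,\cdot)$ and $h(1,\cdot)-h(t,\cdot)=\int_t^1\phi(W)\,ds$ are nondecreasing. Hence $G_t$ is nondecreasing and $1$-Lipschitz. ∎

### Proof of Theorem B(1)

Let $S=\{\rho_0+\rho_1>0\}$. We first construct a shortest path that vanishes off $S$ and is positive on $S$ for $0<t<1$.

If $\rho_0\rho_1=0$, take the segment $\sigma$ from §4, parametrized with constant speed.

Otherwise $m=\int\min(\rho_0,\rho_1)>0$. For $0<\varepsilon<\frac12$, put
$$\rho_0^\varepsilon=(1-\varepsilon)\rho_0+\varepsilon\rho_1,\qquad\rho_1^\varepsilon=\varepsilon\rho_0+(1-\varepsilon)\rho_1.$$
Relative to the reference measure $\frac12(\rho_0+\rho_1)\lambda$, these densities lie between $2\varepsilon$ and $2$. So B(2) joins them by a geodesic $\rho^\varepsilon$, which we express again as a density with respect to $\lambda$. Extend its $w$ off $S$ by $W(t,0)$, or by $0$ if the geodesic is constant. Lemma 5 then shows that $\rho^\varepsilon$ is a shortest path in $\mathcal P$.

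The function $(x,y)\mapsto x\exp G_t(\log(y/x))$ is homogeneous of degree one and nondecreasing in each variable. Hence $\rho_t^\varepsilon=\mathcal N_t^\varepsilon(\rho_0,\rho_1)$ for a function $\mathcal N=\mathcal N_t^\varepsilon$ on $[0,\infty)^2$ with the same two properties. They imply
$$\mathcal N(1,1)\min(x,y)\le\mathcal N(x,y)\le\mathcal N(1,1)\max(x,y).$$
Since $\rho_t^\varepsilon$ has mass one, $\mathcal N(1,1)\le1/m$.

Apply Helly's selection theorem to $\mathcal N(1,\cdot)$ and $\mathcal N(\cdot,1)$ on $[0,1]$. Along a sequence $\varepsilon\to0$, the functions $\mathcal N_t^\varepsilon$ converge pointwise for every rational $t$. By dominated convergence, $\rho_t^\varepsilon$ converges in $L^1$ for these $t$, and hence for the metric $d$.

The curves $\rho^\varepsilon$ are uniformly Lipschitz in the complete space $(\mathcal P,d)$. So they converge for all $t$, and the limit is a shortest path $\rho$ from $\rho_0$ to $\rho_1$. Concavity passes to the limit and gives
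$$\rho_t^{1/p}\ge(1-t)\rho_0^{1/p}+t\rho_1^{1/p},$$
which is the required positivity.

For uniqueness, let $\sigma$ be another shortest path, and put $f=\rho^{1/p}$ and $g=\sigma^{1/p}$. Hölder's inequality gives
$$\Big|\partial_t\Big(\frac{f^p+g^p}2\Big)^{1/p}\Big|^p\le\frac{|\dot f|^p+|\dot g|^p}2 .$$
Where $f>0$, equality requires $f\dot g=g\dot f$. Since $E(\frac{\rho+\sigma}2)\ge d^p=E(\rho)=E(\sigma)$, equality holds almost everywhere.

So for almost every $x\in S$, the ratio $g/f$ is constant on $(0,1)$. The constant is $1$, because $f=g>0$ at one of the endpoints. Thus $\sigma=\rho$ on $S$. As $\rho$ has full mass on $S$, we conclude that $\sigma=\rho$. ∎

## 7. Regularity

Now let $X=M$.

**Proof of C(1).** Lipschitz regularity follows from B(2). By (13), $w_0$ is continuous, so $\rho\in C^1([0,1];C(M))$.

The Bernstein polynomials of $t\mapsto\rho_t$ converge to $\rho$ in this space. They have the same endpoints as $\rho$ and are convex combinations of the densities $\rho_{j/n}$. Replace each intermediate $\rho_{j/n}$ by a uniformly close element of $\operatorname{Prob}(M)$. This gives smooth paths whose lengths tend to $d(\rho_0,\rho_1)$.

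The diameter is $D_p$ by B(3), since $\operatorname{Prob}(M)$ is dense in $\mathcal P$. ∎

**Proof of C(2) and C(3a).** Suppose that $q$ is even or $k<q-1$, with $k\geq1$. Then $\phi\in C^k(\mathbb R)$. By (3), $W$ and $h$ have jointly continuous $a$-derivatives up to order $k$.

Since $z$ is strictly increasing, $W(\cdot,a)$ vanishes at most once. Hence
$$\partial_ah(1,a)=\int_0^1\phi'(W)e^{-h}\,dt>0.$$
By (13), $C^k$ endpoints therefore give $w_0\in C^k(M)$. Whenever $\rho_0,w_0\in C^k(M)$, (5) shows that $w$ is a continuous curve in $C^k(M)$ and $\rho$ is a $C^1$ curve in $C^k(M)$. This proves C(3a).

If $q$ is even, (10) shows that $(\rho,w)$ solves the integrated form of
$$\dot\rho=w^{q-1}\rho,\qquad\dot w=-\frac{w^q}q-\frac{\int w^{2q-2}\rho}{q(q-1)\int w^{q-2}\rho}.$$
The right side is a smooth vector field on $\{\rho>0,\ w\not\equiv0\}\subset C^k(M)^2$, for every $k$. So smooth $\rho_0$ and $w_0$ give a solution that is smooth in $(t,x)$, and (1) holds everywhere.

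Conversely, suppose a nonconstant geodesic is smooth. Then $w_t$ is smooth where it is nonzero. Hence $w_0=W(t,\cdot)^{-1}(w_t)$ is smooth off $\{w_0=z(t)\}$. Using two different times shows that $w_0$ is smooth everywhere. ∎

**Proof of C(3b).** If $v_t$ is never $C^k$, there is nothing to prove. Otherwise, translate time so that $v_0\in C^k(M)$. Then $w_0$ is continuous, is $C^1$ where it is nonzero, and has range $J$.

Choose a smooth curve $\xi:[0,1]\to M$ from a minimum point to a maximum point of $w_0$, and put $g=w_0\circ\xi$. By Sard's theorem in one variable, almost every nonzero number is a regular value of $g$. Since $\tau$ is locally absolutely continuous, $z(t)$ is a nonzero regular value for almost every $t$.

Fix such a $t$, and choose $s_0\in(0,1)$ with $g(s_0)=z(t)$. Since $g'(s_0)\ne0$ and $\partial_aW>0$,
$$v_t(\xi(s_0+s))=\phi\big(W(t,g(s_0+s))\big)=(b+o(1))\operatorname{sgn}(s)|s|^{q-1}\qquad(s\to0)$$
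for some $b\ne0$.

Suppose this function of $s$ were $C^k$. It is not $o(|s|^k)$, because $k\ge q-1$. So its Taylor polynomial of degree $k$ has a lowest nonzero term $b's^j$. Comparing the two asymptotic expressions on both sides of $0$ shows that $j=q-1$ and that $j$ is odd. This contradicts the assumption that $q$ is not an even integer. ∎

**Proof of C(3c).** By Lemma 4, $w$ is locally Lipschitz in time. So $\dot\rho$ is locally Hölder continuous with values in $L^\infty$, with exponent $\gamma=\min(1,q-1)$.

Fix an integer $k\ge q-1$. Put $\theta=\gamma/3$, and choose $s$ with $\theta s>k+\frac12\dim M$. The sets
$$\Sigma_N=\{t:\|\rho_t\|_{H^s}\le N\},\qquad N\in\mathbb N,$$
are closed, and they cover $\{t:\rho_t\in C^\infty\}$. It suffices to show that each has empty interior.

Suppose $t$ is interior to $\Sigma_N$. For large $j$, put $Q_j=2^j(\rho_{t+2^{-j}}-\rho_t)$. Then
$$\|Q_j-\dot\rho_t\|_{L^2}\le C2^{-\gamma j},\qquad\|Q_j\|_{H^s}\le C2^j.$$
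Interpolation gives
$$\|Q_{j+1}-Q_j\|_{H^{\theta s}}\le C2^{j(\theta-\gamma(1-\theta))}\le C2^{-\gamma j/3}.$$
Thus $\dot\rho_t\in H^{\theta s}\subset C^k$. So $v_t\in C^k$ throughout the interior of $\Sigma_N$, contradicting C(3b). ∎

**Proof of C(4).** If $p\le2$, then $q\ge2$ and the quotient in (10) is continuous in $t$. So $w\in C^1(I;L^\infty)$. Since $\phi\in C^1$, we get $\rho\in C^2(I;L^\infty)$.

If $p>2$, choose an interior time $t$ at which $\dot c(t)$ exists and is positive. Since $M$ is connected and $\int v_t\rho_t=0$, there is a point $x$ with $w_t(x)=0$. By (2),
$$w_{t+s}(x)=-\dot c(t)s+o(s).$$
Hence $v_{t+s}(x)\sim-\phi(\dot c(t)s)$. This is not differentiable at $s=0$, because $q-1<1$. ∎

**Proof of Corollary D.** Along an $\alpha$-geodesic, $u=\dot\rho/\rho$ satisfies
$$\dot u=-\frac{1-\alpha}2u^2-\frac{1+\alpha}2\int u^2\rho;$$
see [1, Theorem 4.2] and [2]. This is the same scalar Riccati equation at every point of $M$. So $u_t$ is a smooth function of $u_0$ with positive derivative.

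Suppose a nonconstant arc minimizes length. By Theorem B, its constant-speed reparametrization is a geodesic. Reparametrization multiplies $u$ by a positive number at each time. Hence $v_1=\Phi(v_0)$, where $\Phi$ is smooth with $\Phi'>0$ on the range $\phi(J)$ of $v_0$. By (5),
$$\phi(W(1,a))=\Phi(\phi(a))\qquad(a\in J).$$
At the interior point $a=z(1)\ne0$, the right side has a simple zero. The left side vanishes there to order $q-1$. Therefore $q=2$. ∎
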